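\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\QQ}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\CT}{CT}

\begin{document}

\title[Singular preimage curves]{Critical values of Mandelbrot polynomials and singular preimage curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $N$-th preimage curve of a number $w$ is the plane curve $f_c^N(z)=w$, where $f_c(z)=z^2+c$.
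Faber, Hutz, Ingram, Jones, Manes, Tucker, and Zieve showed that it is singular for at most $2^N-N-1$ values of $w$. They checked that this bound is attained for $N\leq 6$ and suspected that it is usually attained.
We prove that in characteristic zero it is attained for every $N$, and we find the singularities and the genus of every preimage curve.
We also show that a value of $w$ for which the curve first becomes singular at level $N$ has degree at least $2^N/(N+2)$ over $\QQ$.
In particular, $-1/4$ is the only rational number with a singular preimage curve.
\end{abstract}

\maketitle

\section{Introduction}

Let $f_c(z):=z^2+c$, and let $f_c^i$ be the $i$-fold composition of $f_c$ with itself.
The orbit of the critical point $0$ is given by the \emph{Mandelbrot polynomials}
\[ a_i=a_i(c):=f_c^i(0)\in\ZZ[c]. \]
Thus $a_0=0$ and $a_{i+1}=a_i^2+c$, and for $i\geq 1$ the polynomial $a_i$ is monic of degree $2^{i-1}$.
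For $w\in\Qbar$ and $N\geq 1$, the \emph{$N$-th preimage curve} of $w$ is
\[ Y(N,w):=\{(z,c) \mid f_c^N(z)=w\}\subseteq\mathbb{A}^2 . \]

Faber, Hutz, Ingram, Jones, Manes, Tucker, and Zieve \cite{FHI} introduced these curves as dynamical counterparts of modular curves. They used them to bound, uniformly in $c$, the number of iterated preimages of $w$ of bounded degree. See \cite{FHS,HHK} for further work on their rational points.
When $Y(N,w)$ is nonsingular, it is irreducible of genus $(N-3)2^{N-2}+1$, by \cite[Theorem~3.2]{FHI}, and nonsingularity is also the hypothesis behind \cite[Theorems~1.2 and~1.3]{FHI}.
To say when it fails, define
\[ \Sigma_N:=\{a_N(\gamma)\mid \gamma\in\Qbar,\ a_N'(\gamma)=0\} \quad\text{for } N\geq 2. \]
For example, $\Sigma_2=\{-1/4\}$.
By \cite[Proposition~2.1]{FHI}, the curve $Y(N,w)$ is singular exactly when $w\in\Sigma_2\cup\dots\cup\Sigma_N$.
Counting the roots of $a_2',\ldots,a_N'$ shows that this union has at most $2^N-N-1$ elements.

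\begin{question}
\label{q:count}
For every $N$, are there exactly $2^N-N-1$ values $w\in\Qbar$ for which $Y(N,w)$ is singular?
\end{question}

The authors of \cite{FHI} verified this count for $N\leq 6$ and suspected that it holds ``in most situations'' \cite[Remark~2.3]{FHI}.
In the same range, they found that $\Sigma_N$ is a single Galois orbit.
For general $N$, they proved that no element of $\Sigma_N$ is an algebraic integer divided by an odd integer. This extends Gleason's observation, recorded in \cite{DH}, that $a_N$ has simple roots because $a_N'\equiv 1\pmod 2$.
These results allow critical values to coincide once $N\geq 7$, and they allow infinitely many rational numbers to occur as critical values.

Our main result answers Question~\ref{q:count}.

\begin{thm}
\label{thm:main}
For every $N\geq 2$, the roots of $a_N'$ are simple. Moreover, the numbers $a_N(\gamma)$ are pairwise distinct as $(N,\gamma)$ ranges over all pairs with $N\geq 2$ and $a_N'(\gamma)=0$.
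Hence $Y(N,w)$ is singular for exactly $2^N-N-1$ values $w\in\Qbar$.
\end{thm}

Our second result concerns the fields that these values generate.

\begin{thm}
\label{thm:degree}
Let $N\geq 2$. Every $w\in\Sigma_N$ satisfies
\[ [\QQ(w):\QQ]\geq \frac{2^N}{N+2}, \]
and $\Sigma_N$ consists of at most $\log_2(N+2)-1$ Galois orbits.
\end{thm}

Consequently, $\bigcup_N\Sigma_N$ has only finitely many elements of any given degree, and its only rational element is $-1/4$.
For instance, \cite[Theorem~1.3]{FHI} now applies to every rational $w\neq -1/4$ and every $N\geq 4$: the curve $Y(N,w)$ has only finitely many points of degree less than $2^{N-3}$ over $\QQ$.
We do not prove that $\Sigma_N$ is always a single orbit; see Remark~\ref{rem:open}.

Theorem~\ref{thm:main} also determines the geometry of the singular curves.

\begin{cor}
\label{cor:geometry}
Let $N\geq M\geq 2$, and let $w\in\Sigma_M$. Then $Y(N,w)$ has exactly $2^{N-M}$ singular points, and each is an ordinary node.
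\begin{enumerate}
\item If $M\geq 3$, then $Y(N,w)$ is irreducible over $\Qbar$, of geometric genus
\[ (N-3)2^{N-2}+1-2^{N-M}. \]
\item If $M=2$, then $Y(N,w)$ has two irreducible components over $\Qbar$, each of geometric genus $(N-4)2^{N-3}+1$.
\end{enumerate}
\end{cor}

The numbers of components are those anticipated in \cite[Remark~2.6]{FHI}, and the genera agree with the small cases computed in \cite[Section~3]{FHI}.

Our proofs are $2$-adic and need no machine computation.
In Section~\ref{sec:prelim}, we split the roots of $a_N'$ into $N-1$ Galois orbits over $\QQ_2$, and we recall a residue formula for products of roots.
Points in different local orbits have critical values of different sizes. The difficulty lies inside a single local orbit, whose points are close together, and we deal with it in Section~\ref{sec:separate}.
In Section~\ref{sec:norms}, we compute the norms of the local orbits precisely enough to restrict how they can combine over $\QQ$.
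The technique there is to write a sum over roots as a residue and compare consecutive levels of the recursion $a_{i+1}=a_i^2+c$. Benedetto and Goksel \cite[Sections~2 and~3]{BG} use this technique for traces of multipliers at Misiurewicz parameters; we apply it to logarithms of norms.
Section~\ref{sec:proofs} contains the proofs of the three results above.

\section{Preliminaries}
\label{sec:prelim}

Fix an embedding of $\Qbar$ in $\CC_2$. Let $v$ be the valuation on $\CC_2$ with $v(2)=1$, and let $\OO$ be its ring of integers.
From now on we write $N=n+1$ and $b_i:=a_i'$.
Since $b_1=1$ and $b_{i+1}=2a_ib_i+1$, we have
\begin{equation}
\label{eq:bsum}
b_{n+1}=\sum_{i=0}^{n}\ \prod_{l=i+1}^{n} 2a_l .
\end{equation}
This polynomial has degree $2^n-1$, leading coefficient $2^n$, and constant term $1$. All of its coefficients are nonnegative.

\begin{prop}
\label{prop:orbits}
Let $n\geq 1$. The roots of $b_{n+1}$ are simple, and they form $n$ Galois orbits $X_1,\ldots,X_n$ over $\QQ_2$, with $|X_j|=2^{j-1}$. For $\gamma\in X_j$, we have
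\begin{equation}
\label{eq:vals}
v\big(a_i(\gamma)\big)=-2^{i-j}\quad\text{for all } i\geq 1.
\end{equation}
\end{prop}

\begin{proof}
The $i$-th summand of \eqref{eq:bsum} is $2^{n-i}$ times a monic integer polynomial of degree $2^n-2^i$.
Hence, for $2^n-2^{i+1}<m\leq 2^n-2^i$, the coefficient of $c^m$ in $b_{n+1}$ has valuation at least $n-i$, with equality at $m=2^n-2^i$.
The Newton polygon therefore has vertices $(2^n-2^i,n-i)$ for $0\leq i\leq n$.
Its segments have height $1$ and lengths $2^{j-1}$ for $1\leq j\leq n$.
Each gives an irreducible factor over $\QQ_2$, whose roots have valuation $-2^{1-j}$.
Finally, if $v(\gamma)<0$, then $v(a_i(\gamma))=2^{i-1}v(\gamma)$ by induction on $i$.
\end{proof}

The sets $X_j$ depend on $n$, which will be clear from the context.

For $\lambda\in\QQ$, let $\mathcal{L}_\lambda$ be the ring of Laurent series $h=\sum_{i\in\ZZ}h_ic^i$ over $\CC_2$ that converge on the circle $v(c)=\lambda$.
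It is complete for the valuation $v_\lambda(h):=\min_i (v(h_i)+i\lambda)$.
We write $\CT(h):=h_0$ for the constant term, that is, the residue of $h\,dc/c$. Clearly $v(\CT(h))\geq v_\lambda(h)$.
The series $\log(1+h)$ converges when $v_\lambda(h)>0$. In particular, $\log$ is a homomorphism on all of $\ZZ_2^\times$.
The next lemma is a standard nonarchimedean form of Jensen's formula.

\begin{lemma}
\label{lem:jensen}
Let $h,V,W\in\mathcal{L}_\lambda$ satisfy $VW=1+h$, with $v_\lambda(h)>0$ and $v_\lambda(W-1)>0$.
Suppose that $V$ involves only nonnegative powers of $c$, and that $W-1$ involves only negative powers. Then
\[ v\big(V(0)-1-\CT(h)\big)\geq 2v_\lambda(h)
\quad\text{and}\quad
\log V(0)=\CT\big(\log(1+h)\big). \]
\end{lemma}

\begin{proof}
The series $W^{-1}-1$ involves only negative powers, and $v_\lambda(W^{-1})=0$. In the identity
\[ (V-1)-(W^{-1}-1)=hW^{-1}, \]
the two terms on the left have no power of $c$ in common, so each has valuation at least $v_\lambda(h)$.
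Taking constant terms gives
\[ V(0)-1=\CT(h)+\CT\big(h(W^{-1}-1)\big), \]
which proves the first claim.
For the second, take constant terms in $\log(1+h)=\log V+\log W$.
\end{proof}

\section{Separating critical values in a local orbit}
\label{sec:separate}

In this section we prove the following result.

\begin{thm}
\label{thm:injective}
For $1\leq j\leq n$, the polynomial $a_{n+1}$ is injective on $X_j$.
\end{thm}

Since $|X_1|=1$, we may assume that $j\geq 2$. We will expand $a_{n+1}$ about a point of $X_j$ and compare the sizes of the terms at the other points.

\begin{notation}
Fix $\gamma\in X_j$, and put $L:=2^{j-1}$ and $x_i:=2a_i(\gamma)$. Write
\[ \xi:=x_j,\qquad \eta:=x_{j-1},\qquad \zeta:=x_{j-2}. \]
Define $t_0,\ldots,t_n$ by $t_j=1$ and $t_{i-1}=x_it_i$. If $j=n$, we also set $t_{j+1}:=0$.
\end{notation}

We have $x_0=0$, and $v(x_i)=1-2^{i-j}$ for $i\geq 1$, by \eqref{eq:vals}.
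Thus $v(\xi)=0$ and $v(\eta)=1/2$. Also $v(\zeta)=3/4$ if $j\geq 3$, while $\zeta=0$ if $j=2$.
In particular, $x_ix_{l}\equiv 0\pmod 2$ whenever $i,l<j$. All congruences in this section are in $\OO$ or $\OO[T]$.
The recursion for $a_i$ gives
\begin{equation}
\label{eq:xrec}
x_i^2=2x_{i+1}-4\gamma, \quad\text{where}\quad v(4\gamma)=2-1/L .
\end{equation}

We have $v(t_i)>2$ for $i\leq j-4$, and $v(t_{j+r})=2^{r+1}-2-r$ for $0\leq r\leq n-j$.
By \eqref{eq:bsum}, the equation $b_{n+1}(\gamma)=0$ says that $t_0+\dots+t_n=0$. Hence
\begin{equation}
\label{eq:tsum}
1+\xi+\xi\eta+\xi\eta\zeta\equiv -t_{j+1}\pmod 4 .
\end{equation}
Modulo $2$, this reads $\xi(1+\eta)\equiv 1$. If $j<n$, we also have $t_{j+1}=2/(\xi^2+4\gamma)$ by \eqref{eq:xrec}. Therefore
\begin{equation}
\label{eq:xi}
\xi\equiv 1+\eta \pmod 2,
\quad\text{and}\quad
t_{j+1}\equiv 2\pmod 4 \ \text{ if } j<n .
\end{equation}

Now define
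\[ \Delta_i(T):=a_i(\gamma+T)-a_i(\gamma)
\quad\text{and}\quad
G(T)=\sum_{m\geq 2}G_mT^m:=t_n\Delta_{n+1}(T). \]
Then $\Delta_0=0$ and $\Delta_{i+1}=\Delta_i^2+x_i\Delta_i+T$, so that
\begin{equation}
\label{eq:telescope}
t_i\Delta_{i+1}=t_{i-1}\Delta_i+t_i\Delta_i^2+t_iT \quad\text{for } 1\leq i\leq n.
\end{equation}
Summing over $i$, and using $\Delta_1=T$ and $t_0+\dots+t_n=0$, we obtain
\begin{equation}
\label{eq:Gsum}
G=\sum_{i=0}^n t_i\Delta_i^2 .
\end{equation}
Finally, put $\sigma_0:=0$ and $\sigma_i:=T+T^2+T^4+\dots+T^{2^{i-1}}$ for $i\geq 1$.

\begin{lemma}
\label{lem:mod2}
The polynomials $G$ and $E:=G'/2$ lie in $\OO[T]$, and modulo $2$ we have
\[ G\equiv T^{2L}+\eta T^L
\quad\text{and}\quad
E\equiv (1+\eta)T^L+(\eta+\zeta)T^{L/2}. \]
Moreover, $t_i\Delta_i^2\equiv 0\pmod{(8,T^L)}$ for $j<i\leq n$.
\end{lemma}

\begin{proof}
Since $\sigma_i^2+T\equiv\sigma_{i+1}\pmod 2$, induction on $i$ gives
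\begin{equation}
\label{eq:Delta}
\Delta_i\equiv\sigma_i+x_{i-1}\sigma_{i-1}\pmod 2 \quad\text{for } 1\leq i\leq j .
\end{equation}
One more step, using \eqref{eq:xi}, gives
\[ \Delta_{j+1}\equiv\sigma_{j+1}+(1+\eta)(\sigma_j+\eta\sigma_{j-1})\equiv T^{2L}+\eta T^L\pmod 2. \]

For $j<i\leq n+1$, put $H_i:=t_{i-1}\Delta_i$, so that $H_{j+1}=\Delta_{j+1}$ and $H_{n+1}=G$.
For $j<i\leq n$, we have $t_i\Delta_i^2=\theta_iH_i^2$, where $\theta_i:=t_i/t_{i-1}^2$ has valuation $i-j\geq 1$.
Equation~\eqref{eq:telescope} becomes
\[ H_{i+1}=H_i+\theta_iH_i^2+t_iT . \]
Thus every $H_i$ lies in $\OO[T]$ and is congruent to $\Delta_{j+1}$ modulo $2$. This proves the claims about $G$ and $t_i\Delta_i^2$.

The same equation gives $H_{i+1}'\equiv H_i'+t_i\pmod 4$. Since $G'(0)=0$, it follows that $G'\equiv 2D_{j+1}\pmod 4$, where $D_i:=(\Delta_i'-\Delta_i'(0))/2$.
Differentiating the recursion for $\Delta_i$ gives $D_{i+1}=\Delta_i\Delta_i'+x_iD_i$, and so
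\[ D_{j+1}=\sum_{i=0}^j t_i\Delta_i\Delta_i'\in\OO[T]. \]
For $1\leq i\leq j$, congruence \eqref{eq:Delta} gives $\Delta_i'\equiv 1+x_{i-1}$, and hence $\Delta_i\Delta_i'\equiv\sigma_i+x_{i-1}T^{2^{i-1}}$, modulo $2$.
Only the terms with $i\geq j-2$ survive modulo $2$, and therefore
\begin{align*}
E&\equiv(\sigma_j+\eta T^L)+(1+\eta)(\sigma_{j-1}+\zeta T^{L/2})+\eta\sigma_{j-2}\\
&\equiv(1+\eta)T^L+(\eta+\zeta)T^{L/2}\pmod 2. \qedhere
\end{align*}
\end{proof}

We need the coefficients of $G$ below degree $L$ to higher precision. Note that $v(2\eta)=3/2$.

\begin{lemma}
\label{lem:low}
Suppose that $j\geq 3$. Then
\begin{equation}
\label{eq:low}
G\equiv(2-t_{j+1})\,\sigma_{j-1}^2+\eta\zeta\,T^{L/2}\pmod{(2\eta,T^L)} .
\end{equation}
The valuation $g:=v(G_2)$ is given by
\[ g=\begin{cases} 1 & \text{if } j=n,\\ 5/4 & \text{if } j=3<n,\\ 3/2 & \text{if } 4\leq j<n. \end{cases} \]
We have $v(G_m)\geq g$ for $2\leq m<L$, except that $v(G_{L/2})=5/4$ when $4\leq j<n$.
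\end{lemma}

\begin{proof}
Write $\sigma=\sigma_{j-1}$. Modulo $(4,T^L)$, only the terms of \eqref{eq:Gsum} with $j-3\leq i\leq j$ remain, by Lemma~\ref{lem:mod2}.
Squaring \eqref{eq:Delta} determines these $\Delta_i^2$ modulo $4$. It gives
\begin{align*}
\Delta_j^2&\equiv(1+\eta^2)\sigma^2, & \Delta_{j-1}^2&\equiv\sigma^2 &&\pmod{(2\eta,T^L)},\\
\Delta_{j-2}^2&\equiv\sigma^2, & \Delta_{j-3}^2&\equiv\sigma^2+T^{L/2} &&\pmod{(2,T^L)}.
\end{align*}
(The last congruence also holds for $j=3$, where $\Delta_0=0$.)
The coefficients of these four squares in \eqref{eq:Gsum} are $1$, $\xi$, $\xi\eta$, and $\xi\eta\zeta$. By \eqref{eq:tsum}, then,
\[ G\equiv(\eta^2-t_{j+1})\sigma^2+\xi\eta\zeta\,T^{L/2}\pmod{(2\eta,T^L)}. \]
Equations \eqref{eq:xrec} and \eqref{eq:xi} give $\eta^2\equiv 2$ and $\xi\eta\zeta\equiv\eta\zeta$ modulo $2\eta$, proving \eqref{eq:low}.

The factor $2-t_{j+1}$ equals $2$ if $j=n$, and it is divisible by $4$ otherwise. Also $v(\eta\zeta)=5/4$.
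All the other claims follow, except that for $4\leq j<n$ we have so far shown only that $g\geq 3/2$.

In that case, write $\approx$ for equality up to terms of valuation greater than $3/2$.
Then $4\gamma\approx 0$, so \eqref{eq:xrec} and \eqref{eq:xi} give $\eta^2\approx 2+2\eta$ and $\zeta^2\approx 2\eta$.
For $1\leq i\leq j$, the coefficient of $T^2$ in $\Delta_i^2$ is congruent to $(1+x_{i-1})^2$ modulo $4$. Hence
\begin{align*}
G_2&\approx(1+\eta)^2+\xi(1+\zeta)^2+\xi\eta+\xi\eta\zeta\\
&\approx -t_{j+1}+2\eta+\eta^2+\zeta^2\approx 6\eta,
\end{align*}
and so $g=3/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
By Lemma~\ref{lem:mod2}, the polynomial $E=\sum_{m\geq 1}E_mT^m$ has exactly $L$ roots $\delta$ with $v(\delta)>0$, including $\delta=0$.
For each of them, $\gamma+\delta$ is a root of $b_{n+1}$ with the same valuation as $\gamma$. By Proposition~\ref{prop:orbits}, these points make up all of $X_j$.
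So let $\delta\neq 0$ satisfy $E(\delta)=0$ and $\rho:=v(\delta)>0$. We must show that $G(\delta)\neq 0$.

Call a term of a sum \emph{dominant} if its valuation is strictly smaller than that of every other term.
The terms of $E(\delta)$ of degrees $L$ and $L/2$ have valuations $L\rho$ and $(1+L\rho)/2$, and all others have valuation greater than $1$.
If $L\rho<1$, the first would be dominant, contradicting $E(\delta)=0$. Thus $L\rho\geq 1$.

\smallskip
\textbf{Case 1: $L\rho>1$.}
Every term of $E(\delta)$ of degree greater than $L/2$ has valuation greater than $(1+L\rho)/2$.
Hence there is an index $1\leq m<L/2$ with $v(E_m)+m\rho\leq(1+L\rho)/2$. In particular $j\geq 3$, and
\[ (L-2)\rho\geq(L-2m)\rho\geq 2v(E_m)-1\geq 1 . \]
If $g=3/2$, then one of these inequalities is strict: the first if $m\geq 2$, and the last if $m=1$, since $E_1=G_2$.
For each of the three possible values of $g$, we therefore have
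\[ g+2\rho<\tfrac12+L\rho . \]

We claim that $G_2\delta^2$, which has valuation $g+2\rho$, is dominant in $G(\delta)$.
The terms of degree at least $L$ have valuation at least $\frac12+L\rho$, by Lemma~\ref{lem:mod2}.
Lemma~\ref{lem:low} handles the remaining terms, apart from the term of degree $L/2$ when $4\leq j<n$.
In that case $L\geq 8$, so $(L-4)\rho\geq (L-4)/(L-2)>1/2$. That is, $\frac54+\frac L2\rho>\frac32+2\rho$, which proves the claim.

\smallskip
\textbf{Case 2: $L\rho=1$.}
The term $G_L\delta^L$ has valuation $3/2$, and the terms of higher degree have valuation at least $2$.
If $j=2$, there are no terms of lower degree. If $3\leq j<n$, they have valuation greater than $3/2$, by \eqref{eq:low}.
In both situations, $G_L\delta^L$ is dominant.
If $j=n\geq 4$, then $G_2\delta^2$ has valuation $1+2/L<3/2$, and it is dominant by Lemma~\ref{lem:low}.

There remains $j=n=3$, where $L=4$ and $\rho=1/4$. Here \eqref{eq:low} gives $G_2\equiv 2+\eta\zeta$ and $G_3\equiv 0$ modulo $2\eta$.
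Dividing the equation $E(\delta)=0$ by $\delta^2$, and using $E_1=G_2$, we find that
\[ \delta^2+\eta+\zeta+2/\delta\equiv 0\pmod 2 . \]
Since $\eta^2\equiv 2\pmod{2\eta}$, it follows that
\[ G(\delta)/\delta^2\equiv 2+\eta\zeta+\eta\delta^2\equiv -2\eta/\delta\not\equiv 0\pmod{2\eta}. \qedhere \]
\end{proof}

\section{A norm relation for the local orbits}
\label{sec:norms}

For $1\leq j\leq n$, define
\[ \nu_j:=2\prod_{\gamma\in X_j}(-\gamma), \]
which lies in $\ZZ_2^\times$ by Proposition~\ref{prop:orbits}.
For $k\geq 1$, put $e_k:=2^{k+2}-k-3$. This sequence begins $4,11,26,57$ and is strictly increasing.

\begin{thm}
\label{thm:norms}
Let $n\geq 2$. Then $\nu_1\equiv 3\pmod 4$. For $2\leq j\leq n-1$, we have $\nu_j\equiv 1\pmod 4$, and there are $\varepsilon_j,\varepsilon_j'\in\ZZ_2^\times$ such that
\[ \log\nu_j=2^j\varepsilon_j+2^{e_{n-j}}\varepsilon_j' . \]
\end{thm}

The proof rests on a family of residues. For integers $j,r,s\geq 0$ and $m\geq 1$, let $I_j(r,m,s)$ be the constant term of the expansion in $\QQ((1/c))$ of
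\[ \frac{(b_{j+1}-1)^r\,(4c)^s}{(4a_{j+1})^m}. \]

\begin{lemma}
\label{lem:residues}
The numbers $I_j(r,m,s)$ are integers, with the following properties.
\begin{enumerate}
\item For $j\geq 1$, the integer $I_j(r,m,s)$ is odd if and only if $r=2m$ and $s=0$.
\item For $j\geq 1$, the function $d_j:=2^{1-j}(I_j-I_{j-1})$ takes integer values.
\item Let $j\geq 2$. Then $d_j(r,m,s)$ is even whenever $r$ is even, and $d_j(r,1,s)$ is odd if and only if $(r,s)$ is $(1,1)$ or $(3,0)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $b_1=1$ and $a_1=c$, the number $I_0(r,m,s)$ is $1$ if $r=0$ and $s=m$, and is $0$ otherwise.
For $j\geq 1$, we have $b_{j+1}-1=2a_jb_j$ and $4a_{j+1}=(2a_j)^2+4c$. The function defining $I_j(r,m,s)$ therefore expands as
\[ \sum_{q\geq 0}\binom{-m}{q}\frac{b_j^r\,(4c)^{s+q}}{(2a_j)^{m'}},
\quad\text{where}\quad m':=2m+2q-r . \]
A term with $m'\leq 0$ is a polynomial. Its constant term is $1$ if $m'=q=s=0$, and is $0$ otherwise.
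In the other terms, expand $b_j^r$ in powers of $b_j-1$. We obtain
\begin{equation}
\label{eq:Irec}
I_j(r,m,s)=\chi+\sum_{\substack{q\geq 0\\ m'\geq 1}}\ \sum_{i=0}^r 2^{m'}\binom{-m}{q}\binom{r}{i}I_{j-1}(i,m',s+q),
\end{equation}
where $\chi=1$ if $r=2m$ and $s=0$, and $\chi=0$ otherwise.
The sum is finite, because the $q$-th term of the expansion has negative degree for large $q$.
Integrality and part~(1) follow by induction on $j$.

For $j\geq 2$, subtracting two instances of \eqref{eq:Irec} gives
\[ d_j(r,m,s)=\sum_{\substack{q\geq 0\\ m'\geq 1}}\ \sum_{i=0}^r 2^{m'-1}\binom{-m}{q}\binom{r}{i}d_{j-1}(i,m',s+q), \]
and part~(2) follows by induction.
Only the terms with $m'=1$ can be odd, and these require $r$ to be odd. For $m=1$ and $r$ odd, we get
\begin{equation}
\label{eq:drec}
d_j(r,1,s)\equiv\sum_{i=0}^r\binom{r}{i}\,d_{j-1}\Big(i,1,s+\frac{r-1}{2}\Big)\pmod 2 .
\end{equation}
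By part~(1) and the values of $I_0$, the integer $d_1(r,1,s)$ is odd exactly for $(r,s)=(0,1)$ and $(2,0)$.
Suppose that $d_{j-1}(r,1,s)$ is odd exactly at these two pairs, or exactly at $(1,1)$ and $(3,0)$.
Then the right side of \eqref{eq:drec} is even unless $s+(r-1)/2\leq 1$.
It has no odd term for $(r,s)=(1,0)$, and it has exactly one for each of $(1,1)$ and $(3,0)$. Part~(3) follows by induction.
\end{proof}

To compare different values of $n$, we write, for $j,k\geq 1$,
\[ u_{j,k}:=\nu_1\nu_2\cdots\nu_j,\quad\text{computed with } n=j+k . \]

\begin{lemma}
\label{lem:u}
Let $j,k\geq 1$. Then:
\begin{enumerate}
\item $u_{j,k}\equiv 3\pmod 4$;
\item $v(\log u_{j,k}-\log u_{j-1,k})=j$ if $j\geq 2$;
\item $v(\log u_{j,k+1}-\log u_{j,k})=e_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We work in $\mathcal{L}_\lambda$ with $\lambda:=-7\cdot 2^{-j-2}$. Put
\[ \beta:=b_{j+1}-1,\qquad C:=4c,\qquad Z:=\frac{1}{2a_{j+1}}. \]
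Then $v_\lambda(\beta)=1/8$, $v_\lambda(C)>0$, and $v_\lambda(Z)=3/4$.
We may therefore substitute these functions into any element $F$ of the formal power series ring $R:=\ZZ_2[[\beta,C,Z]]$. Let $\tau_j(F)$ be the constant term of the result.
The roots of $a_{j+1}$ lie in $\OO$, so the expansion of $Z$ in $\mathcal{L}_\lambda$ is its expansion at infinity. Thus
\[ \tau_j(\beta^rC^sZ^m)=2^mI_j(r,m,s)\quad\text{for } m\geq 1 . \]
For $m\geq 1$, Lemma~\ref{lem:residues} now gives
\begin{equation}
\label{eq:tau}
\tau_j(Z^mR)\subseteq 2^m\ZZ_2
\quad\text{and}\quad
v\Big(\tau_j\Big(\frac{Z^m}{1+\beta}\Big)\Big)=m .
\end{equation}
If $j\geq 2$, it also gives
\begin{equation}
\label{eq:taudiff}
(\tau_j-\tau_{j-1})(Z^mR)\subseteq 2^{m+j-1}\ZZ_2 .
\end{equation}

\smallskip
\textbf{A residue formula for $u_{j,k}$.}
For $l\geq 1$, we have $a_{j+l}=(2Z)^{-2^{l-1}}Q_l$, where $Q_1=1$ and $Q_{l+1}=Q_l^2+2^{2^l-2}CZ^{2^l}$. Hence
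\[ S_i:=\prod_{l=1}^i\frac{1}{2a_{j+l}}\in 2^{2^i-1-i}Z^{2^i-1}(1+Z^2R). \]
As an element of $R$, the series $S_i$ does not depend on $j$. The same is then true of
\[ h_k:=\frac{S_1+\dots+S_k}{1+\beta}\in\frac{Z}{1+\beta}+Z^3R . \]
Let $n=j+k$. By \eqref{eq:bsum},
\[ 1+h_k=\frac{b_{n+1}}{2^k\,b_{j+1}\,a_{j+1}\cdots a_n}=VW, \]
where
\[ V:=\frac{2^j}{1+\beta}\prod_{i\leq j}\prod_{\gamma\in X_i}(c-\gamma)
\quad\text{and}\quad
W:=\frac{\prod_{i>j}\prod_{\gamma\in X_i}(c-\gamma)}{a_{j+1}\cdots a_n}. \]
The series $V$ involves only nonnegative powers of $c$, and $V(0)=u_{j,k}$.
The numerator and denominator of $W$ are monic of degree $2^n-2^j$, and all of their roots have valuation at least $-2^{-j}>\lambda$.
So $W-1$ involves only negative powers, and $v_\lambda(W-1)>0$.
We may thus apply Lemma~\ref{lem:jensen}. Since $2v_\lambda(h_k)=3/2$, and since $u_{j,k}$ and $\tau_j(h_k)$ lie in $\ZZ_2$, it yields
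\begin{equation}
\label{eq:uformula}
\begin{aligned}
u_{j,k}&\equiv 1+\tau_j(h_k)\pmod 4,\\
\log u_{j,k}&=\CT\big(\log(1+h_k)\big)=\sum_{q\geq 1}\frac{(-1)^{q-1}}{q}\,\tau_j(h_k^q).
\end{aligned}
\end{equation}
Part~(1) follows from the first line and \eqref{eq:tau}.

\smallskip
\textbf{Varying $j$.}
Let $j\geq 2$, and subtract the series \eqref{eq:uformula} for $j-1$ from the one for $j$.
By \eqref{eq:taudiff}, the terms with $q\geq 3$ contribute multiples of $2^{j+1}$, since $q-v(q)\geq 2$.
Also by \eqref{eq:taudiff}, we may replace $h_k$ by $Z/(1+\beta)$ in the terms with $q=1,2$, at the cost of another multiple of $2^{j+1}$. Modulo $2^{j+1}$, the difference is therefore
\[ 2^j\sum_{r\geq 0}(-1)^r d_j(r,1,0)-2^j\sum_{r\geq 0}(-1)^r(r+1)\,d_j(r,2,0). \]
By Lemma~\ref{lem:residues}(3), the first sum has exactly one odd term, and the second has none. This proves part~(2).

\smallskip
\textbf{Varying $k$.}
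Put $m:=2^{k+1}-1$, so that $2m-k-1=e_k$. We have $1+h_{k+1}=(1+h_k)(1+F)$, where
\[ F=\frac{S_{k+1}}{(1+\beta)(1+h_k)}\in 2^{m-k-1}\Big(\frac{Z^m}{1+\beta}+Z^{m+1}R\Big). \]
By \eqref{eq:tau}, we have $v(\tau_j(F))=e_k$, while $v(\tau_j(F^q)/q)\geq qe_k-v(q)>e_k$ for $q\geq 2$.
Since $\log u_{j,k+1}-\log u_{j,k}=\CT(\log(1+F))$, part~(3) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:norms}]
We have $\nu_1=u_{1,n-1}$. For $2\leq j\leq n-1$ and $k=n-j$, we have
\[ \nu_j=\frac{u_{j,k}}{u_{j-1,k+1}}=\frac{u_{j,k}}{u_{j-1,k}}\cdot\frac{u_{j-1,k}}{u_{j-1,k+1}} . \]
Every claim now follows from Lemma~\ref{lem:u}.
\end{proof}

\section{Proving the main results}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The roots of $a_N'$ are simple by Proposition~\ref{prop:orbits}.
Let $w=a_N(\gamma)$ with $\gamma\in X_j$. The conjugates of $w$ over $\QQ_2$ form the set $a_N(X_j)$. By Theorem~\ref{thm:injective} and equation~\eqref{eq:vals},
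\[ [\QQ_2(w):\QQ_2]=2^{j-1}\quad\text{and}\quad v(w)=-2^{N-j}. \]
Thus $w$ determines $j$, and then $N$. By Theorem~\ref{thm:injective} again, it determines $\gamma$.
Hence $\Sigma_2\cup\dots\cup\Sigma_N$ has $\sum_{i=2}^N(2^{i-1}-1)=2^N-N-1$ elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
By Theorem~\ref{thm:main}, the map $\gamma\mapsto a_N(\gamma)$ is a Galois-equivariant bijection from the roots of $b_{n+1}$ to $\Sigma_N$.
It therefore suffices to bound the degrees and the number of the irreducible factors of $b_{n+1}$ over $\QQ$.

Let $P\in\QQ[c]$ be a monic irreducible factor. Its set of roots is $\bigcup_{j\in J}X_j$ for some nonempty $J\subseteq\{1,\ldots,n\}$.
Exactly one factor has $n\in J$, and its degree is at least $2^{N-2}\geq 2^N/(N+2)$. Assume from now on that $n\notin J$.

The rational number $2^{|J|}P(0)=\prod_{j\in J}\nu_j$ is a unit at $2$.
It is also a unit at every odd prime, because $b_{n+1}$ has leading coefficient $2^n$ and constant term $1$.
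It is positive, because $b_{n+1}$ has no root in $[0,\infty)$. Therefore
\[ \prod_{j\in J}\nu_j=1 . \]
Reducing modulo $4$ and applying Theorem~\ref{thm:norms}, we see that $1\notin J$. Taking logarithms then gives
\[ \sum_{j\in J}2^j\varepsilon_j=-\sum_{j\in J}2^{e_{n-j}}\varepsilon_j' . \]
On each side, the terms have distinct valuations. Setting $k:=n-\max J\geq 1$, we conclude that
\begin{equation}
\label{eq:constraint}
\min J=e_k=2^{k+2}-k-3 .
\end{equation}
In particular $e_k\leq n-k$, which says that $2^{k+2}\leq N+2$. Hence
\[ \deg P\geq|X_{n-k}|=2^{N-k-2}\geq\frac{2^N}{N+2}. \]
Distinct factors have disjoint sets $J$, and so they have distinct values of $k$.
Thus at most $\log_2(N+2)-2$ factors have $n\notin J$.
\end{proof}

\begin{remark}
\label{rem:open}
By Theorem~\ref{thm:main}, the set $\Sigma_N$ is a single Galois orbit if and only if $a_N'$ is irreducible over $\QQ$.
To prove this for all $N$, it remains to exclude factors that satisfy \eqref{eq:constraint}. We have not done so.
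\end{remark}

\begin{proof}[Proof of Corollary~\ref{cor:geometry}]
By Theorem~\ref{thm:main}, the polynomial $a_M-w$ has exactly one multiple root $\gamma$, which is a double root, and $a_i-w$ has only simple roots for every positive $i\neq M$.

\smallskip
\textbf{Singular points.}
As shown in the proof of \cite[Proposition~2.1]{FHI}, a point $(z,c)$ of $Y(N,w)$ is singular if and only if $f_c^i(z)=0$ and $a_{N-i}'(c)=0$ for some $0\leq i\leq N-2$.
In that case $a_{N-i}(c)=w$, so $i=N-M$ and $c=\gamma$.
The singular points are thus the points $(z,\gamma)$ with $f_\gamma^{N-M}(z)=0$.
By \eqref{eq:vals}, none of $a_1(\gamma),a_2(\gamma),\ldots$ vanishes, so $f_\gamma^{N-M}$ has $2^{N-M}$ simple roots.
At each singular point, the map $(z,c)\mapsto(f_c^{N-M}(z),c)$ is therefore \'etale, with image $(0,\gamma)\in Y(M,w)$. Near that point,
\[ f_c^M(z)-w=\frac{a_M''(\gamma)}{2}(c-\gamma)^2+\bigg(\prod_{l=1}^{M-1}2a_l(\gamma)\bigg)z^2+\text{higher order terms}. \]
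Both coefficients are nonzero, so every singular point is an ordinary node.

\smallskip
\textbf{Components and genus.}
We follow the ramification count of \cite[Section~3]{FHI}.
The curve $Y(1,w)$ is a parabola, and $Y(i,w)$ is obtained from $Y(i-1,w)$ by adjoining a square root of $z-c$.
By induction, at each place at infinity, $z$ has a simple pole and $c$ has a double pole, and the next double cover is unramified there.
The zeros of $z-c$ on $Y(i-1,w)$ are the points $(c,c)$ with $a_i(c)=w$.
At a simple root of $a_i-w$, the curve $Y(i-1,w)$ is smooth and $z-c$ has a simple zero.
At the double root, we have $i=M$, the curve $Y(M-1,w)$ is smooth, and $z-c$ has a double zero.
The $i$-th cover of normalized curves thus has $2^{i-1}$ branch points if $i\neq M$, and $2^{M-1}-2$ if $i=M$.

If $M\geq 3$, every cover is ramified, so every $Y(i,w)$ is irreducible.
By the Riemann--Hurwitz formula, the genus falls short of $(i-3)2^{i-2}+1$ by $1$ at $i=M$, and the deficit doubles at each later step. This proves part~(1).

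If $M=2$, then $w=-1/4$, and
\[ f_c^2(z)+\tfrac14=\big(z^2+z+c+\tfrac12\big)\big(z^2-z+c+\tfrac12\big). \]
In the tower over either parabola, the branch points of the $i$-th cover, for $i\geq 3$, correspond to the roots of $a_{i-2}^2\pm a_{i-2}+c+\frac12$.
This polynomial divides $a_i-w$, so it has $2^{i-2}$ simple roots.
Both towers therefore consist of irreducible curves, with genera satisfying $g_2=0$ and $2g_i-2=2(2g_{i-1}-2)+2^{i-2}$.
Hence $g_N=(N-4)2^{N-3}+1$, which proves part~(2).
\end{proof}

\end{document}
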